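\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}{\widehat{O}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\title{Approximate Nearest Neighbor Search for\\ Algebraic Queries of Arbitrary Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k \geq 1$ be a constant. A \emph{$k$-patch of degree $\Delta$} is a subset of $\R^d$ of dimension at most $k$ that is parametrized by a rational map of degree $\Delta$. Flats, spheres, B\'ezier surfaces and trigonometric curves are examples. We wish to store $n$ points so that, given a patch, we can quickly find a point that is approximately closest to it. In high dimensions, sublinear query times have been obtained for flat queries. For $k$-flats, Mulzer, Nguy\~{\^e}n, Seiferth and Stein achieve roughly $n^{k/(k+1-\rho)}$, where $n^\rho$ is the time for a point query.

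We show that curved queries can be answered as well, with a smaller exponent that does not depend on the degree. In any normed space, a data structure for point queries with time $n^\rho$ and space $n^{1+\sigma}$ yields one for $k$-patches with time $(d\Delta)^{O(1)} n^{\max\{\rho,\,k/(k+1)\}+t}$ and space $(d\Delta)^{O(1)} n^{1+\sigma+t}$, for any constant $t>0$. The approximation factor grows by an arbitrarily small constant. For near-linear space, a better exponent would improve either point queries or hyperplane emptiness queries in $\R^{k+1}$. Because the dependence on $\Delta$ is polynomial, the result extends to real-analytic query manifolds, at a cost polylogarithmic in the precision. We also show that $n$ patches in Euclidean space can be stored in polynomial space so that a $(1+\eps)$-approximate nearest patch to a query point is found in time $(d\Delta\log n)^{O(1)}$.

The main tool is a fitting theorem. If a point set lies near an unknown patch, then we can split it in polynomial time into few groups, such that in each group the points are close to a low-degree rational function of $k+1$ random linear measurements. Subtracting this function removes the curvature, and the residuals can be searched with point queries.
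\end{abstract}

\section{Introduction}

Given a set $P$ of $n$ points in $\R^d$, a \emph{$c$-approximate nearest neighbor} of a query is a point of $P$ whose distance to the query is at most $c$ times the minimum. When the query is a point, there are solutions whose cost is polynomial in $d$. In Euclidean space, every fixed $c>1$ allows polynomial space with polylogarithmic query time~\cite{HIM,KOR}, and also near-linear space with sublinear query time~\cite{ALRW}.

In pattern recognition, the natural query is often a whole family of points. The shifted, rotated or deformed copies of one pattern form a manifold with few degrees of freedom, and we would like to find the data point closest to this manifold. The manifold is curved, and it may span a subspace of large dimension. A common workaround is to replace it by a flat~\cite{SLD,BHZ}.

Worst-case results in high dimensions have concentrated on such flats. Andoni, Indyk, Krauthgamer and Nguy\~{\^e}n (AIKN) answer line queries in time $d^{O(1)}n^{1/2+t}$ with polynomial space~\cite{AIKN}; a recent practical method for lines is due to Xie, Yu and Liu~\cite{XYL}. Mulzer, Nguy\~{\^e}n, Seiferth and Stein (MNSS) reduce $k$-flat queries to point queries~\cite{MNSS}. From time $n^\rho$ and space $n^{1+\sigma}$ for points, they obtain time about $n^{k/(k+1-\rho)+t}$ and space about $n^{1+\sigma k/(k+1-\rho)}$. In the dual problem the query is a point and the data are flats. Here, polylogarithmic query time was achieved by Magen with quasi-polynomial space~\cite{Magen}, and by Mahabadi with polynomial space for lines~\cite{Mahabadi}. For fixed $d$, see also~\cite{ARS,AM}. MNSS end with two questions: can the query time be improved, and can more general objects be handled?

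The bounds for flats do not carry over to curved objects. A curve of degree $\Delta$ may span $\Delta$ dimensions, and the distance to its affine hull says little about the distance to the curve. We could cut the curve into nearly straight pieces, but their number grows without bound as the nearest neighbor approaches the curve. We are not aware of any earlier worst-case result for curved queries in high dimensions.

\medskip\noindent\textbf{Our results.}
We address both questions. A semialgebraic set has \emph{complexity} at most $b$ if it is given by a quantifier-free formula of length at most $b$ over polynomials of degree at most $b$. We write $Z(h)$ for the real zero set of a polynomial $h$. A \emph{$k$-patch of degree $\Delta$} is a set $F=\gamma(A)\subseteq\R^d$, where
\begin{itemize}
\item $A\subseteq \R^{k+1}$ is a nonempty semialgebraic set of complexity at most $\Delta$, contained in $Z(h)$ for some nonzero polynomial $h$ of degree at most $\Delta$; and
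\item $\gamma=(\gamma_1,\dots,\gamma_d)/\gamma_0$, where the $\gamma_i$ are polynomials of degree at most $\Delta$ and $\gamma_0$ has no zero in $A$.
\end{itemize}
A patch is specified by $A$ and $\gamma$. If $Z(h)$ is a hyperplane, we get the rational images of semialgebraic subsets of $\R^k$. If it is a circle, we get trigonometric curves. Every real algebraic variety of dimension $k$ is a finite union of $k$-patches. We make no assumption on smoothness, curvature or the spread of the input.

Distances are measured in any norm that can be evaluated in time $d^{O(1)}$ and satisfies $\|x\|_\infty\le\|x\|\le d\|x\|_\infty$. These inequalities hold for all $\ell_p$-norms, and for every norm in an Auerbach basis. We use a real RAM that can draw uniform random reals and can find the real roots of a univariate polynomial in time polynomial in the degree. All probabilities refer to a query that is fixed independently of our random choices. A \emph{point structure} is a data structure that returns a $c$-approximate nearest neighbor of a query point with probability at least $9/10$.

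\begin{theorem}\label{thm:main}
Fix an integer $k\ge1$ and reals $c\ge 1$ and $\eps,t>0$. Assume that there are point structures with query time $d^{O(1)}n^\rho$ and space $d^{O(1)}n^{1+\sigma}$, where $0\le\rho\le1$ and $\sigma\ge0$. For every $n$-point set $P\subset\R^d$ and every $\Delta$, there is a data structure of size $(d\Delta)^{O(1)}n^{1+\sigma+t}$ with the following property. Given a $k$-patch $F$ of degree $\Delta$, it finds in expected time
\[
(d\Delta)^{O(1)}\,n^{\max\{\rho,\;k/(k+1)\}+t}
\]
a point $p\in P$ that satisfies $\dist(p,F)\le(c+\eps)\dist(P,F)$ with probability at least $4/5$. The preprocessing takes expected time $(nd\Delta)^{O(1)}$, plus the time to build point structures for sets of total size $O(n)$.
\end{theorem}

The exponents hidden in $O(1)$ depend only on $k$, on $t$ and on the point structure. The table lists some point structures from~\cite{ALRW}, combined with the reduction from nearest to near neighbor search~\cite{HIM}. Its entries hold up to arbitrarily small additive constants.

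\begin{center}
\begin{tabular}{|l|c|c|}
\hline
Point structure & $\rho$ & $\sigma$\\
\hline
$\ell_2$, near-linear space & $(2c^2-1)/c^4$ & $0$\\
$\ell_2$, balanced & $1/(2c^2-1)$ & $1/(2c^2-1)$\\
$\ell_1$, near-linear space & $(2c-1)/c^2$ & $0$\\
\hline
\end{tabular}
\end{center}

\begin{corollary}\label{cor:euclid}
Fix $k\ge1$, $c>1$ and $t>0$. In Euclidean space, $c$-approximate nearest neighbor queries for $k$-patches of degree $\Delta$ can be answered with probability at least $3/4$, using space $\Delta^{O(1)}(dn+n^{1+t})$ and expected time $\Delta^{O(1)}\bigl(d\log n+n^{\max\{(2c^2-1)/c^4,\,k/(k+1)\}+t}\bigr)$.
\end{corollary}

For example, for $c=2$ and near-linear space, the method of MNSS answers line queries with exponent $0.64$, whereas Corollary~\ref{cor:euclid} answers queries for curves of any degree with exponent $0.5$. In general, $\max\{\rho,k/(k+1)\}<k/(k+1-\rho)$ for all $0<\rho<1$.

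Each term in the maximum comes from a classic special case. First, a point is a patch. Second, a hyperplane in $\R^{k+1}$ is a $k$-patch, and an approximate nearest neighbor tells us whether it contains a point of $P$. For this problem, $k/(k+1)$ is the best exponent known with near-linear space~\cite{Chan}. For simplex range searching, it is optimal in the semigroup model~\cite{Chazelle}. We do not claim an unconditional lower bound.

The polynomial dependence on $\Delta$ lets us go beyond algebraic queries.

\begin{corollary}\label{cor:analytic}
Let $H\ge2\xi>0$. Consider queries $F=\gamma([-1,1]^k)$, where each coordinate of $\gamma$ is a real power series, given by its coefficients, that converges and is bounded by $H$ on the complex polydisc $\{z : \max_i|z_i|<2\}$. Then Theorem~\ref{thm:main} holds with $\Delta=O(\log(dH/\xi))$ and with the guarantee $\dist(p,F)\le(c+\eps)\dist(P,F)+\xi$.
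\end{corollary}

By comparison, covering $F$ by a net may take $\Omega((H/\xi)^k)$ point queries. Finally, the same tools apply to the dual problem.

\begin{theorem}\label{thm:dual}
Fix $k\ge1$, $c\ge1$ and $\eps>0$, and assume that there are point structures with space $(dn)^{O(1)}$. Any $n$ $k$-patches of degree $\Delta$ can be stored in space $(nd\Delta)^{O(1)}$ so that a $(c+\eps)$-approximate nearest patch to a query point is found with probability at least $4/5$. A query takes time $(d\Delta)^{O(1)}\log n$, plus one point query on a set of size $(nd\Delta)^{O(1)}$.
\end{theorem}

With~\cite{HIM,KOR}, this gives a $(1+\eps)$-approximation in Euclidean space with polynomial space and query time $(d\Delta\log n)^{O(1)}$. The exponents do not depend on $\Delta$.

\medskip\noindent\textbf{Our techniques.}
We keep the two stages of AIKN and MNSS: random projections give a rough answer, and point queries inside clusters refine it. Our clusters are the canonical subsets of a range searching structure on a few projections to $\R^{k+1}$. A query selects clusters whose points are all fairly close to it.

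The difficulty is the second stage. A selected cluster is spread along a curved set that we do not know during preprocessing, and its points may be far apart compared with their distance to that set. We show that there is nevertheless a rational map $\Gamma\colon\R^{k+1}\to\R^d$ of low degree with $p\approx\Gamma(Gp)$ for most points $p$ of the cluster, where $G$ is a random projection. Moreover, such maps can be found from the points alone. We store the residuals $p-\Gamma(Gp)$ in point structures. The difference between the query and $\Gamma$ depends on only $O(k)$ parameters, so the relevant differences lie in few cells of a grid, however large $d$ is. Each cell leads to one range query and to point queries in its canonical subsets.

Several ingredients have precedents. The map $\Gamma$ is a noise-tolerant version of Kronecker's parametrization of a variety (see~\cite{GLS}), and its analysis uses a simple case of Kane's strong anticoncentration~\cite{Kane}. Arora and Khot studied the fitting of plane algebraic curves to noisy data~\cite{AK}. Using Forster's transform~\cite{Forster} to fit a fraction of the points at a time is an idea from halfspace learning~\cite{DTK}. Random projections of manifolds were analyzed in~\cite{BW,AHY}. Our range searching structure follows Agarwal, Matou\v{s}ek and Sharir~\cite{AMS}.

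\medskip\noindent\textbf{Organization.}
Section~\ref{sec:main} states the properties of three components and derives Theorem~\ref{thm:main} and its corollaries from them. Section~\ref{sec:prelim} collects known tools. The fitting theorem is proved in Section~\ref{sec:charts}. Section~\ref{sec:range} treats range searching in constant dimension, which underlies the cluster structure in Section~\ref{sec:cluster} and the projection structure in Section~\ref{sec:projection}. Section~\ref{sec:dual} proves Theorem~\ref{thm:dual}.

\section{Main Data Structure and Algorithm Overview}\label{sec:main}

We assume $n,d,\Delta\ge2$, and we set
\[
m=k+1,\qquad \tau=\max\{\rho,\,k/(k+1)\}.
\]
The notation $\Oh(\cdot)$ hides factors $(d\Delta)^{O(1)}$, and $\eta>0$ is a small constant that we fix below. From now on, a \emph{patch} is a $k$-patch of degree $\Delta$. We write $\dist$ and $\dist_\infty$ for the infimum distance in $\|\cdot\|$ and in $\|\cdot\|_\infty$. For a query $F$, let $p^*\in P$ be a nearest neighbor and let $r^*=\dist(p^*,F)$.

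The first component is the \emph{projection structure}. It estimates $r^*$ and discards the points that are far from $F$.

\begin{theorem}\label{thm:projection}
There is a number $C=\Oh(n^\eta)$ with the following property. In expected polynomial time, we can build a data structure of size $\Oh(n^{1+\eta})$ and a family of subsets of $P$, called \emph{clusters}, such that each point lies in $O(1)$ clusters. Given a patch $F$, the structure returns in expected time $\Oh(n^{\tau+\eta})$ a point $p_1\in P$, a number $\widetilde r\ge0$, and a collection $\mathcal S$ of clusters with $\sum_{S\in\mathcal S}|S|^\tau=\Oh(n^{\tau+\eta})$. With probability at least $0.95$,
\begin{enumerate}
\item[(i)] $\dist(p_1,F)\le\widetilde r\le Cr^*$; and
\item[(ii)] if $\widetilde r>0$, then $p^*$ lies in a cluster of $\mathcal S$, and every point $p$ in a cluster of $\mathcal S$ has $\dist_\infty(p,F)<C\widetilde r$.
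\end{enumerate}
\end{theorem}

The second component learns the shape of a cluster. Let $\ell=2^{k+2}\,m!\,\Delta^m$. A \emph{chart} is a triple $(G,D,N)$, where $G\in\R^{m\times d}$ and where $D\colon\R^m\to\R$ and $N\colon\R^m\to\R^d$ are polynomial maps of degree at most $2\ell$. Its \emph{error} at a point $p$ is
\[
\err(p)=\Bigl\|\,p-\frac{N(Gp)}{D(Gp)}\Bigr\|_\infty,
\]
with $\err(p)=\infty$ if $D(Gp)=0$.

\begin{theorem}\label{thm:charts}
There are a number $K=\Oh(1)$ and a randomized algorithm with the following property. In time polynomial in $|S|$, $d$ and $\Delta$, the algorithm partitions a finite set $S\subset\R^d$ into $\Oh(\log 2|S|)$ \emph{groups} and assigns a chart to each group. Almost surely, the matrix of each chart is injective on $S$. Suppose that a patch $F$ and a number $\alpha>0$ satisfy $\dist_\infty(p,F)<\alpha$ for all $p\in S$. Then, with probability at least $0.95$, every point has error at most $K\alpha$ in the chart of its group.
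\end{theorem}

The algorithm is given neither $F$ nor $\alpha$. The third component, the \emph{cluster structure}, searches a group with the help of its chart.

\begin{theorem}\label{thm:cluster}
There is a constant $\kappa$, depending only on $k$, with the following property. Let $Q\subset\R^d$ be a finite set with a chart whose matrix is injective on $Q$ and whose error is finite on $Q$. We can build a data structure of size $\Oh(|Q|^{1+\sigma+\eta})$, in expected polynomial time plus the time to build point structures for sets of total size $O(|Q|)$. Given a patch $F$, a real $\delta>0$ and an integer $g\ge1$, it returns in time $\Oh(g^\kappa|Q|^{\tau+\eta})$ a list of points of $Q$ with \emph{scores}, such that
\begin{enumerate}
\item[(i)] the score of a listed point $p$ is at least $\dist(p,F)$; and
\item[(ii)] if $p\in Q$ has $\err(p)+\dist(p,F)+\delta\le g\delta$, then with probability at least $0.9$ some score is at most $c\dist(p,F)+3cd\delta$.
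\end{enumerate}
\end{theorem}

\subsection{Constructing the Data Structure}

We build the projection structure for $P$. We split each cluster into groups by Theorem~\ref{thm:charts}, and we drop points of infinite error from their groups. Then we build a cluster structure for each group. Each step uses fresh random choices. The groups have total size $O(n)$, so the space is $\Oh(n^{1+\sigma+\eta})$, and the preprocessing time is as claimed in Theorem~\ref{thm:main}.

\subsection{Performing a Query}

Given $F$, we obtain $p_1$, $\widetilde r$ and $\mathcal S$ from the projection structure. If $\widetilde r=0$, we return $p_1$. Otherwise, we set
\[
\delta=\frac{\eps\,\widetilde r}{3cdC},\qquad g=\Bigl\lceil\frac{3cdC(KC+1)}{\eps}\Bigr\rceil+1=\Oh(n^{2\eta}).
\]
We query the cluster structure of every group of every cluster in $\mathcal S$ with $F$, $\delta$ and $g$. We return a point with the smallest score, or $p_1$ if no point is listed. The time for these queries is
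\[
\sum_{S\in\mathcal S}\Oh\bigl(g^\kappa\,|S|^{\tau+\eta}\log n\bigr)=\Oh\bigl(n^{\tau+(2\kappa+3)\eta}\bigr).
\]
The choice $\eta=t/(2\kappa+3)$ gives the time and space bounds of Theorem~\ref{thm:main}.

\medskip\noindent\textbf{Correctness.}
Condition on an outcome of the projection structure for which (i) and (ii) of Theorem~\ref{thm:projection} hold. If $\widetilde r=0$, then $\dist(p_1,F)=0$. Otherwise, let $S\in\mathcal S$ contain $p^*$. Theorem~\ref{thm:charts} applies to $S$ with $\alpha=C\widetilde r$, so $\err(p^*)\le KC\widetilde r$ with probability at least $0.95$. In this case,
\[
\err(p^*)+r^*+\delta\le(KC+1)\widetilde r+\delta\le g\delta .
\]
By Theorem~\ref{thm:cluster}(ii), with probability at least $0.9$ we see a score of at most
\[
cr^*+3cd\delta=cr^*+\eps\widetilde r/C\le(c+\eps)r^*.
\]
By Theorem~\ref{thm:cluster}(i), the point that we return is then at most this far from $F$. The total failure probability is at most $0.05+0.05+0.1$. This proves Theorem~\ref{thm:main}.

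\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:euclid}]
A patch $F$ lies in the span of the coefficient vectors of $(\gamma_1,\dots,\gamma_d)$, which has dimension at most $(\Delta+1)^m$. Take a scaled random sign matrix with $O(\eps^{-2}((\Delta+1)^m+\log n))$ rows. With probability $0.99$, it preserves up to a factor $1\pm\eps$ the length of every vector in each of the $n$ subspaces spanned by $F$ and a point of $P$~\cite{Sarlos}. The image of $F$ is again a patch, and we can compute it in time $\Delta^{O(1)}d\log n$. Now apply Theorem~\ref{thm:main} in the image space, with the first row of the table and a factor slightly below $c$. For small enough $\eps$, the change in $\rho$ and the logarithmic factors are absorbed by $n^t$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:analytic}]
By Cauchy's estimate, the coefficients of total degree $i$ are at most $H2^{-i}$ in absolute value. Truncating $\gamma$ at degree $\Delta$ thus moves each point of $F$ by at most $dH\sum_{i>\Delta}(i+1)^k2^{-i}$. For a suitable $\Delta=O(\log(dH/\xi))$, this is at most $\xi/(c+\eps+1)$. We query with the truncation.
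\end{proof}

\section{Preliminaries}\label{sec:prelim}

\noindent\textbf{Semialgebraic Sets.}
In this section, the number $j$ of variables is a constant, and all exponents depend only on $j$.

\begin{theorem}[Collins~\cite{Collins}; see~\cite{BPR}]\label{thm:cad}
Given $s$ polynomials of degree at most $b$ on $\R^j$, we can compute in time $(sb)^{O(1)}$ a cylindrical algebraic decomposition on whose cells they all have constant sign, with a quantifier-free formula and a sample point for each cell. Given a first-order formula in $j$ variables of length and degree at most $b$, we can compute in time $b^{O(1)}$ quantifier-free formulas for the set that it defines and for the connected components of this set.\qed
\end{theorem}

In particular, for a point $p$ and a patch $F$, we can compute $\dist_\infty(p,F)$ in time $\Oh(1)$. If this distance is positive, we can also find a parameter $a\in A$ that attains it up to a factor $2$. The polynomials that delimit the cells in Theorem~\ref{thm:cad} have degree $b^{O(1)}$, regardless of $s$. Hence, one binary search per coordinate locates the cell of a query point in time $b^{O(1)}\log 2s$~\cite{CS}.

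\begin{theorem}[Barone and Basu~\cite{BB}]\label{thm:bb}
Let $h$ be a nonzero polynomial of degree at most $b$ on $\R^j$, and consider $s$ polynomials of degree at most $e$, where $e\ge b$. Their sign conditions divide $Z(h)$ into $O(b(se)^{j-1})$ connected components.\qed
\end{theorem}

\begin{theorem}[\cite{GK} and Theorem~1.1 in~\cite{AMS}]\label{thm:partition}
Given a finite set $S\subset\R^j$ and $1<r\le|S|$, we can find in expected time $O(|S|r+r^3)$ a nonzero polynomial $f$ of degree $O(r^{1/j})$ such that each connected component of $\R^j\setminus Z(f)$ contains at most $|S|/r$ points of $S$.\qed
\end{theorem}

\noindent\textbf{Grids.}
For $\delta>0$ and an integer $g\ge1$, a \emph{$(\delta,g)$-cube} is a set $v+[0,\delta)^d$ with \emph{corner} $v\in\delta\cdot\{-g,\dots,g\}^d$. These cubes cover all $x$ with $\|x\|_\infty\le g\delta$, and every point $x$ of a cube has $\|x-v\|\le d\delta$. There are exponentially many cubes, but a rational image of $\R^j$ meets few of them.

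\begin{lemma}\label{lem:grid}
Let $\psi=(\psi_1,\dots,\psi_d)/\psi_0$, where the $\psi_i$ are polynomials of degree at most $b$ on $\R^j$.
\begin{enumerate}
\item[(i)] If $A\subseteq\R^j\setminus Z(\psi_0)$ has complexity at most $b$, we can list the $(\delta,g)$-cubes that meet $\psi(A)$ in time $(bdg)^{O(1)}$.
\item[(ii)] If $h\ne0$ has degree at most $b$, then $\psi(Z(h)\setminus Z(\psi_0))$ meets $O(b^j(dg)^{j-1})$ of the $(\delta,g)$-cubes.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider $\psi_0$ and the $O(dg)$ polynomials $\psi_i-z\delta\psi_0$, for $1\le i\le d$ and integers $-g\le z\le g+1$. Their signs at $a$ determine the cube, if any, that contains $\psi(a)$. For (i), apply Theorem~\ref{thm:cad} to them and to the polynomials that define $A$. For (ii), apply Theorem~\ref{thm:bb}.
\end{proof}

\noindent\textbf{Balanced Weights.}
We use the following algorithmic form of Forster's transform. It is the main theorem of~\cite{DR}, with all marginals and the precision equal to $M/s$.

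\begin{theorem}[Dadush and Ramachandran~\cite{DR}]\label{thm:frame}
Let $v_1,\dots,v_s$ span $\R^M$. With $s^{O(1)}$ operations, we can find either positive weights $\omega_1,\dots,\omega_s$ with $\omega_iv_i^T(\sum_l\omega_lv_lv_l^T)^{-1}v_i\le2M/s$ for all $i$, or a set $T$ of indices whose vectors have rank less than $|T|M/s$.\qed
\end{theorem}

\begin{lemma}\label{lem:weights}
Given nonzero vectors $v_1,\dots,v_s\in\R^M$, we can find in polynomial time weights $\omega_i\ge0$, not all zero, such that for all $i$ and all $y\in\R^M$,
\[
\omega_i\langle v_i,y\rangle^2\le\frac{2M}{s}\sum_{l=1}^s\omega_l\langle v_l,y\rangle^2 .
\]
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:frame} in the span of the vectors. If it returns a set $T$, give weight $0$ to the indices outside $T$, and repeat with $T$. Each repetition decreases both the rank and the ratio of the rank to the number of vectors. The rank stays positive, so we end with weights for which the quantities in Theorem~\ref{thm:frame} are at most $2M/s$. The claim follows from the Cauchy--Schwarz inequality.
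\end{proof}

\section{Charts}\label{sec:charts}

This section proves Theorem~\ref{thm:charts}. Here and in the remaining sections, a \emph{random matrix} is a matrix $G\in\R^{m\times d}$ with independent entries that are uniform in $[-1,1]$. It satisfies $\|Gx\|_\infty\le d\|x\|_\infty$ for all $x$, and almost surely it is injective on any given finite set.

\subsection{Existence}

We begin with one equation that holds for all projections of a patch.

\begin{lemma}\label{lem:equation}
For every patch $F$, there is a nonzero polynomial $f(G,\zeta)$, of degree at most $md\ell$ in the entries of $G\in\R^{m\times d}$ and at most $\ell$ in $\zeta\in\R^m$, such that $f(G,Gx)=0$ for all $G$ and all $x\in F$.
\end{lemma}
\begin{proof}
Let $F=\gamma(A)$ with $A\subseteq Z(h)$, and put $\nu=md$. The polynomials with the given degree bounds form a vector space of dimension $\binom{\nu\ell+\nu}{\nu}\binom{\ell+m}{m}$. For each such $f$, the expression $\gamma_0(a)^\ell f(G,G\gamma(a))$ is a polynomial of degree at most $\nu\ell+\ell$ in $G$, whose coefficients are polynomials of degree at most $\ell\Delta$ in $a$. It suffices to make all these coefficients multiples of $h$. For each coefficient, the number of linear conditions that this imposes on $f$ is
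\[
\binom{\ell\Delta+m}{m}-\binom{\ell\Delta-\deg h+m}{m}\le\Delta\binom{\ell\Delta+k}{k}\le\Delta(2\ell\Delta)^k .
\]
The number of coefficients is
\[
\binom{\nu\ell+\ell+\nu}{\nu}=\binom{\nu\ell+\nu}{\nu}\prod_{i=1}^\nu\Bigl(1+\frac{\ell}{\nu\ell+i}\Bigr)<3\binom{\nu\ell+\nu}{\nu}.
\]
By the choice of $\ell$, we have $\binom{\ell+m}{m}\ge\ell^m/m!>3\Delta(2\ell\Delta)^k$. There are fewer conditions than unknowns, so a nonzero solution exists.
\end{proof}

Write $f_j=\partial f/\partial\zeta_j$ and $f_{ji}=\partial f/\partial G_{ji}$. Differentiating $f(G,Gx)=0$ with respect to $G_{ji}$ gives $f_{ji}+x_if_j=0$ at $(G,Gx)$. Thus, where $f_j\ne0$, a point of $F$ is a rational function of its projection. This formula need not be stable when we move off $F$, since $f_j$ may vanish nearby. We repair it by averaging at the scale of the noise.

\begin{lemma}\label{lem:exist}
There is a number $B=\Oh(1)$ with the following property. For every patch $F$ and every $\alpha>0$, we can assign to each matrix $G$ a chart $(G,D_G,N_G)$ such that the following holds. If $\dist_\infty(p,F)<\alpha$, $0<\xi<1$, and $G$ is a random matrix, then this chart has error at most $B\alpha/\xi$ at $p$, with probability at least $1-\xi$.
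\end{lemma}
\begin{proof}
Let $f$ be as in Lemma~\ref{lem:equation}, and let $\theta$ be uniformly distributed in $W=[-d\alpha,d\alpha]^m$. Define $D_G$ and $N_G=(N_{G,1},\dots,N_{G,d})$ by
\[
D_G(\zeta)=\sum_{j=1}^m\mathbb E_\theta\bigl[f_j(G,\zeta+\theta)^2\bigr],\qquad
N_{G,i}(\zeta)=-\sum_{j=1}^m\mathbb E_\theta\bigl[f_j(G,\zeta+\theta)\,f_{ji}(G,\zeta+\theta)\bigr].
\]
These are polynomials of degree at most $2\ell$ in $\zeta$.

Fix $p$, and let $\phi(G,\theta)=f(G,Gp+\theta)$. This is a nonzero polynomial, of degree at most $\ell$ in $\theta$ and at most $\ell'=(md+1)\ell$ in $G$. By the chain rule, $\partial\phi/\partial\theta_j=f_j$ and $\partial\phi/\partial G_{ji}=f_{ji}+p_if_j$, with the right-hand sides evaluated at $(G,Gp+\theta)$. For functions of $\theta$, write $\langle u,v\rangle_W=\mathbb E_\theta[uv]$ and $\|u\|_W^2=\langle u,u\rangle_W$. Then
\begin{equation}\label{eq:residual}
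D_G(Gp)=\sum_{j=1}^m\Bigl\|\frac{\partial\phi}{\partial\theta_j}\Bigr\|_W^2,\qquad
D_G(Gp)\,p_i-N_{G,i}(Gp)=\sum_{j=1}^m\Bigl\langle\frac{\partial\phi}{\partial\theta_j},\frac{\partial\phi}{\partial G_{ji}}\Bigr\rangle_W .
\end{equation}
We compare both kinds of derivatives with $\phi$ itself. Let $L_\beta$, for $\beta\in\{0,\dots,\ell\}^m$, be the products of Legendre polynomials, scaled to be orthonormal on $W$. In one variable, the orthonormal Legendre polynomial of degree $i$ is bounded by $\sqrt{2i+1}$. Hence $\sum_\beta L_\beta^2\le(\ell+1)^{2m}$ on $W$, and every polynomial $u$ of degree at most $\ell$ satisfies
\begin{equation}\label{eq:legendre}
\max_W|u|\le(\ell+1)^m\|u\|_W .
\end{equation}

\begin{claim}\label{clm:zero}
For every $G\in[-1,1]^{m\times d}$, we have $\|\phi\|_W\le2d\alpha(\ell+1)^m\sqrt{m\,D_G(Gp)}$.
\end{claim}
\begin{proof}
Take $x\in F$ with $\|x-p\|_\infty<\alpha$. Then $\theta_0=G(x-p)$ lies in $W$, and $\phi(G,\theta_0)=f(G,Gx)=0$. By the mean value theorem,
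\[
\|\phi\|_W\le\max_W|\phi|\le2d\alpha\sum_{j=1}^m\max_W|\partial\phi/\partial\theta_j| .
\]
Now apply \eqref{eq:legendre}, the Cauchy--Schwarz inequality, and the first identity in \eqref{eq:residual}.
\end{proof}

\begin{claim}\label{clm:anti}
Let $\mu=md(\ell+1)^m\ell'^2/\xi$. With probability at least $1-\xi$, we have $\|\phi\|_W>0$ and $\|\partial\phi/\partial G_{ji}\|_W\le\mu\|\phi\|_W$ for all $i$ and $j$.
\end{claim}
\begin{proof}
Expand $\phi(G,\theta)=\sum_\beta\phi_\beta(G)L_\beta(\theta)$. Some $\phi_\beta$ is a nonzero polynomial, so $\|\phi\|_W>0$ almost surely. Fix $\beta$, $i$, $j$, and all entries of $G$ except $z=G_{ji}$. Then $\phi_\beta$ becomes a polynomial $u(z)$ of degree at most $\ell'$. If $u$ is constant, then $|u'|\le\mu|u|$. Otherwise, $u'/u=\sum_l1/(z-z_l)$, where the $z_l$ are the complex roots of $u$. So $|u'(z)|\le\mu|u(z)|$, unless $z$ is within distance $\ell'/\mu$ of a root. This exception has probability at most $\ell'^2/\mu$.

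There are $md(\ell+1)^m$ triples $(\beta,i,j)$. Thus, with probability at least $1-\xi$, we have $|\partial\phi_\beta/\partial G_{ji}|\le\mu|\phi_\beta|$ for all of them. Squaring and summing over $\beta$ gives the claim.
\end{proof}

Suppose that the event of Claim~\ref{clm:anti} occurs. Then $D_G(Gp)>0$, by Claim~\ref{clm:zero}. By \eqref{eq:residual}, the Cauchy--Schwarz inequality and the two claims,
\[
|D_G(Gp)\,p_i-N_{G,i}(Gp)|\le\sqrt{D_G(Gp)}\cdot\sqrt m\,\mu\|\phi\|_W\le2md(\ell+1)^m\mu\alpha\cdot D_G(Gp),
\]
for every $i$. The lemma follows with $B=2(md)^2(\ell+1)^{2m}\ell'^2$.
\end{proof}

\subsection{Computing the Charts}

Let $M=\binom{2\ell+m}{m}$ be the number of monomials of degree at most $2\ell$ on $\R^m$. We first find a chart that fits a fraction of the points.

\begin{lemma}\label{lem:trial}
There are a number $K=\Oh(1)$ and a randomized polynomial-time algorithm that computes a chart from a finite set $S\subset\R^d$, with the following property. If a patch $F$ and a number $\alpha>0$ satisfy $\dist_\infty(p,F)<\alpha$ for all $p\in S$, then with probability at least $1/2$ the chart has error at most $K\alpha$ at no fewer than $|S|/(4M)$ points of $S$.
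\end{lemma}
\begin{proof}
Draw a random matrix $G$ and independent uniform samples $p_1,\dots,p_s$ from $S$. The number $s=(dM)^{O(1)}$ is specified below. Let $v_i\in\R^M$ list the values of the monomials at $Gp_i$. It is nonzero because of the constant monomial. Compute weights $\omega_i$ for the $v_i$ by Lemma~\ref{lem:weights}. We output a chart $(G,D,N)$ that minimizes
\[
\Phi=\sum_{i=1}^s\omega_i\|D(Gp_i)\,p_i-N(Gp_i)\|_2^2\qquad\text{subject to}\qquad\sum_{i=1}^s\omega_iD(Gp_i)^2=1 .
\]
To compute it, note that the vector $y=(\sqrt{\omega_i}D(Gp_i))_{i}$ ranges over the unit sphere of a nonzero subspace of $\R^s$. For fixed $y$, each coordinate of the best $N$ is obtained by an orthogonal projection onto this subspace. This turns $\Phi$ into a quadratic form in $y$, and we take an eigenvector for its smallest eigenvalue.

For the analysis, let $\lambda=4sB\alpha$ and $K=8\sqrt d\,sB$, so that $K\alpha=2\sqrt d\,\lambda$. Apply Lemma~\ref{lem:exist} with $\xi=1/(4s)$ to each sample. With probability at least $3/4$, the chart $(G,D_G,N_G)$ has error at most $\lambda$ at all samples. A multiple of $(D_G,N_G)$ is then feasible and has $\Phi\le d\lambda^2$. So the same bound holds for our chart.

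Let $I$ be the set of indices $i$ for which our chart has error at most $K\alpha$ at $p_i$. For $i\notin I$, we have $4d\lambda^2D(Gp_i)^2\le\|D(Gp_i)p_i-N(Gp_i)\|_2^2$. Hence, these indices contribute at most $1/4$ to the sum $\sum_i\omega_iD(Gp_i)^2=1$. By Lemma~\ref{lem:weights}, no single index contributes more than $2M/s$. Therefore,
\[
|I|\ge\frac{3s}{8M}.
\]

It remains to pass from the sample to $S$. Fix $G$, and consider the sets $\{p\in S:\err(p)\le K\alpha\}$, for all choices of $D$ and $N$. Whether a point $p$ belongs to such a set is determined by the signs of $D(Gp)$ and of the coordinates of $D(Gp)(p\pm K\alpha\mathbf 1)-N(Gp)$, where $\mathbf 1$ is the all-ones vector. These are $2d+1$ linear functions of the $(d+1)M$ coefficients of $D$ and $N$. So the set system has VC-dimension $(dM)^{O(1)}$. By the theorem of Vapnik and Chervonenkis~\cite{VC}, we can choose $s=(dM)^{O(1)}$ such that, with probability at least $3/4$, the sample estimates the relative size of all these sets up to an additive error $1/(8M)$. If both events occur, our chart fits at least a fraction $3/(8M)-1/(8M)=1/(4M)$ of $S$.
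\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:charts}]
We proceed in rounds. Let $S'$ be the set of points that are not yet in a group, and let $u=\lceil|S'|/(4M)\rceil$. We run the algorithm of Lemma~\ref{lem:trial} on $S'$ independently $\lceil\log_2(20|S|)\rceil$ times, and we keep the chart whose $u$th smallest error on $S'$ is least. The $u$ points with the smallest errors form the next group.

There are $O(M\log2|S|)$ rounds, and never more than $|S|$. Whatever happened before, a round creates an error above $K\alpha$ with probability at most $1/(20|S|)$. A union bound completes the proof.
\end{proof}

\section{Range Searching in Low Dimensions}\label{sec:range}

The known bounds for semialgebraic range searching~\cite{AMS,MP} treat the complexity of the range as a constant. We need a polynomial dependence on it, and we need to control the sizes of the canonical subsets. We therefore go through the construction of~\cite{AMS} in a form that gives both.

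\begin{theorem}\label{thm:range}
Fix an integer $j\ge0$, a real $\tau\in[0,1]$ with $j(1-\tau)\le1$, and $\eta>0$. For an $n$-point set $Y\subseteq\R^j$, we can build in expected polynomial time a data structure of size $O(n^{1+\eta})$ and a family of nonempty \emph{canonical subsets} of $Y$, such that each point lies in $O(1)$ of them. Given a set $R\subseteq\R^j$ of complexity $b$, we can find in time $b^{O(1)}n^{\tau+\eta}$ a partition of $Y\cap R$ into canonical subsets $S$ with $\sum_S|S|^\tau\le b^{O(1)}n^{\tau+\eta}$.
\end{theorem}

The proof is by induction on $j$. For $j=0$ there is only one point, so let $j\ge1$.

\subsection{Preprocessing}

Let $r=\lceil2n^\beta\rceil$, where $\beta>0$ is a small constant. We build a tree in which each node stores a canonical subset, starting with $Y$ at the root. A node whose set $S$ has at most $r$ points is a leaf, and each of its points is also a canonical subset. At any other node, we compute the polynomial $f$ of Theorem~\ref{thm:partition} for $S$ and $r$. For each component $\Sigma$ of $\R^j\setminus Z(f)$ that meets $S$, we create a child with the set $S\cap\Sigma$, and we store a formula for $\Sigma$. The depth of the tree is at most $1/\beta$.

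The points of $S\cap Z(f)$ are handled in a lower dimension. After a linear change of coordinates at this node, the monomial $x_j^{\deg f}$ occurs in $f$. Then every line in direction $x_j$ meets $Z(f)$ in at most $\deg f$ points. Let $S^{(i)}$ consist of the points of $S\cap Z(f)$ that are the $i$th lowest point of $Z(f)$ on their line. The projection to $\R^{j-1}$ is injective on $S^{(i)}$. For each $i$, we build the structure for dimension $j-1$ on the projection of $S^{(i)}$, with parameter $\eta/2$. Its canonical subsets are added to our family.

Each point lies in $O(1)$ nodes and in at most one lower-dimensional structure. Thus, it lies in $O(1)$ canonical subsets.

\subsection{Processing a Query}

We start at the root. At a leaf, we test each point. At an inner node, we report the children whose component is contained in $R$, and we visit the children whose component is \emph{crossed}, that is, meets both $R$ and its complement. Furthermore, for each $i$, let $R^{(i)}\subseteq\R^{j-1}$ be the set of points above which the $i$th lowest point of $Z(f)$ exists and lies in $R$. In a cylindrical decomposition for $f$ and the polynomials of $R$, the set $R^{(i)}$ is the projection of a union of cells. So we can compute it in time $(br)^{O(1)}$, and we use it to query the structure for $S^{(i)}$. Altogether, this gives a partition of $Y\cap R$.

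\begin{lemma}\label{lem:visited}
The sets $S$ of the visited nodes satisfy $\sum_S|S|^\tau\le b^{O(1)}n^\tau$.
\end{lemma}
\begin{proof}
A crossed component is connected, so it contains a zero of a nonzero polynomial $h$ in the formula for $R$. Hence, it contains a component of $Z(h)\setminus Z(f)$. By Theorem~\ref{thm:bb}, the number of crossed components at a node is
\[
b\cdot O\bigl(b(b+\deg f)^{j-1}\bigr)=O(b^{j+1}r^{1-1/j})=O(b^{j+1}r^\tau).
\]
So we visit at most $(O(b^{j+1})\,r^\tau)^i$ nodes at depth $i$, and each has at most $n/r^i$ points. The lemma follows because the depth is constant.
\end{proof}

By Theorem~\ref{thm:cad} and induction, there is a constant $\kappa'$, depending on $j$ and $\eta$ but not on $\beta$, with the following property. A node with set $S$ needs space $O(r^{\kappa'}|S|^{1+\eta/2})$, including its lower-dimensional structures. When it is visited, both the time spent there and the sum of the $\tau$th powers of the sizes of the sets reported there are $O((br)^{\kappa'}|S|^{\tau+\eta/2})$. We choose $\beta=\eta/(2\kappa')$, so that $r^{\kappa'}=O(n^{\eta/2})$. The space bound follows because the sets of the nodes have total size $O(n)$, and the query bounds follow from Lemma~\ref{lem:visited}. This proves Theorem~\ref{thm:range}.

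\section{Cluster Structure}\label{sec:cluster}

We now prove Theorem~\ref{thm:cluster}. Let $(G,D,N)$ be the chart of $Q$, and write $\Gamma=N/D$. The \emph{residual} of $p\in Q$ is $w_p=p-\Gamma(Gp)$. Note that $\|w_p\|_\infty=\err(p)$.

\subsection{Preprocessing}

We build the structure of Theorem~\ref{thm:range} for $GQ\subset\R^m$. This is possible because $m(1-\tau)\le1$. For each canonical subset, we store the residuals of its points in a point structure. The canonical subsets have total size $O(|Q|)$, so the space is $\Oh(|Q|^{1+\sigma+\eta})$.

\subsection{Processing a Query}

Let $F=\gamma(A)$. Consider the rational map
\[
\psi(a,\zeta)=\gamma(a)-\Gamma(\zeta),\qquad a\in A,\quad\zeta\in\R^m\setminus Z(D).
\]
It has $2m$ variables and degree at most $\Delta+2\ell$. For every $p\in Q$ and $a\in A$,
\begin{equation}\label{eq:split}
p-\gamma(a)=w_p-\psi(a,Gp).
\end{equation}
By Lemma~\ref{lem:grid}(i), we can list the $(\delta,g)$-cubes that meet the image of $\psi$ in time $\Oh(g^\kappa)$, where $\kappa$ depends only on $k$. For each such cube $X$, we compute the range
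\[
R_X=\{\zeta\in\R^m\setminus Z(D):\psi(a,\zeta)\in X\text{ for some }a\in A\}.
\]
It has complexity $\Oh(1)$, by Theorem~\ref{thm:cad}. We partition $GQ\cap R_X$ into canonical subsets, and we query the point structure of each with the corner $v$ of $X$. If the answer is $w_p$, we list $p$ with the score $\|w_p-v\|+d\delta$. Since $\rho\le\tau$, Theorem~\ref{thm:range} bounds the time per cube by $\Oh(|Q|^{\tau+\eta})$.

\begin{lemma}
The scores satisfy (i) and (ii) of Theorem~\ref{thm:cluster}.
\end{lemma}
\begin{proof}
If $p$ is listed for the cube $X$ with corner $v$, then $\psi(a,Gp)\in X$ for some $a\in A$. By \eqref{eq:split}, $\dist(p,F)\le\|w_p-v\|+d\delta$. This proves (i).

Now let $p$ be as in (ii), and take $a\in A$ with $\|p-\gamma(a)\|\le\dist(p,F)+\delta$. By \eqref{eq:split},
\[
\|\psi(a,Gp)\|_\infty\le\err(p)+\dist(p,F)+\delta\le g\delta .
\]
So $\psi(a,Gp)$ lies in a listed cube $X$, and $Gp\in R_X$. Again by \eqref{eq:split}, the corner $v$ of $X$ satisfies $\|w_p-v\|\le\dist(p,F)+2d\delta$. One of the point structures queried with $v$ contains $w_p$, and $v$ does not depend on its random choices. With probability at least $0.9$, it yields a score of at most $c(\dist(p,F)+2d\delta)+d\delta\le c\dist(p,F)+3cd\delta$.
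\end{proof}

This completes the proof of Theorem~\ref{thm:cluster}.

\section{Projection Structure}\label{sec:projection}

It remains to prove Theorem~\ref{thm:projection}.

\subsection{Dimension Reduction}

A random projection to $k+1$ dimensions is unlikely to bring a point much closer to a patch.

\begin{lemma}\label{lem:project}
There is a number $B'=\Oh(1)$ such that for every patch $F$, every point $p$, every integer $g\ge1$ and a random matrix $G$,
\[
\Pr\bigl[\dist_\infty(Gp,GF)<\dist_\infty(p,F)/g\bigr]\le B'/g .
\]
\end{lemma}
\begin{proof}
Let $F=\gamma(A)$ with $A\subseteq Z(h)$. For $1\le i\le d$, let $U_i$ be the set of all vectors $(x-p)/(x_i-p_i)$ with $x\in F$ and $|x_i-p_i|=\|x-p\|_\infty>0$. If the event in the lemma occurs, then $\|Gu\|_\infty<1/g$ for some $u\in\bigcup_iU_i$.

The set $U_i$ lies in $[-1,1]^d$. It is the image of a subset of $Z(h)$ under the rational map with numerators $\gamma_l-p_l\gamma_0$, for $1\le l\le d$, and denominator $\gamma_i-p_i\gamma_0$. By Lemma~\ref{lem:grid}(ii), it meets $O(\Delta^m(dg)^k)$ of the $(1/g,g)$-cubes. Pick one vector of $U_i$ in each of these cubes. If the event occurs, then some picked vector $u'$ has $\|Gu'\|_\infty<(d+1)/g$.

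One coordinate of $u'$ equals $1$. Thus, the $m$ coordinates of $Gu'$ are independent and have densities bounded by $1/2$. By a union bound, the event has probability at most
\[
d\cdot O\bigl(\Delta^m(dg)^k\bigr)\cdot\bigl((d+1)/g\bigr)^{k+1}=\Oh(1)/g.\qedhere
\]
\end{proof}

Let $L=\lceil1/\eta\rceil$ and $C_0=\lceil20B'n^\eta\rceil$. We draw independent random matrices $G_1,\dots,G_L$. For a query $F$, define
\[
\pi(p)=\max_{1\le i\le L}\dist_\infty(G_ip,G_iF).
\]
We can evaluate $\pi(p)$ in time $\Oh(1)$. By Lemma~\ref{lem:project}, a fixed point $p$ has $\pi(p)<\dist_\infty(p,F)/C_0$ with probability at most $(B'/C_0)^L\le1/(20n)$. So with probability at least $0.95$,
\begin{equation}\label{eq:distortion}
\dist_\infty(p,F)/C_0\le\pi(p)\le d\dist_\infty(p,F)\qquad\text{for all }p\in P .
\end{equation}

\subsection{Preprocessing}

The structure has $L$ levels. Level $1$ is the structure of Theorem~\ref{thm:range} for $G_1P$, with parameter $\eta/L$. For $i<L$ and each canonical subset $S\subseteq P$ at level $i$, we build such a structure for $G_{i+1}S$ at level $i+1$. The clusters are the canonical subsets at level $L$. Since $L$ is a constant, each point lies in $O(1)$ sets in total, and the space is $\Oh(n^{1+\eta})$.

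\subsection{Processing a Query}

\begin{lemma}\label{lem:threshold}
Given $F$ and $r\ge0$, we can partition $\{p\in P:\pi(p)<r\}$ into clusters $S$ with $\sum_S|S|^\tau=\Oh(n^{\tau+\eta})$, in time $\Oh(n^{\tau+\eta})$.
\end{lemma}
\begin{proof}
At level $i$, we query the structures of the sets selected so far with the range $\{\zeta:\dist_\infty(\zeta,G_iF)<r\}$, which has complexity $\Oh(1)$. By Theorem~\ref{thm:range}, each level multiplies the sum of the $\tau$th powers of the sizes by at most $\Oh(n^{\eta/L})$. The time obeys the same bound.
\end{proof}

We first find a point $p_1\in P$ that minimizes $\pi$, using the sampling idea of MNSS. Let $r_0$ be the smallest value of $\pi$ on $\lceil\sqrt n\rceil$ independent uniform samples from $P$. The point with the $i$th smallest value satisfies $\pi(p)<r_0$ with probability at most $e^{-i/\sqrt n}$. So the expected number of such points is at most $\sqrt n\le n^\tau$. We list them by Lemma~\ref{lem:threshold}, and we let $p_1$ be the best point among them and the samples.

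Next, we set $\widetilde r=dC_0\,\pi(p_1)$, and we let $\mathcal S$ be the result of Lemma~\ref{lem:threshold} for $r=2d\widetilde r$. Suppose that \eqref{eq:distortion} holds, and put $C=2d^2C_0$. Then
\[
r^*\le\dist(p_1,F)\le dC_0\,\pi(p_1)=\widetilde r\le dC_0\,\pi(p^*)\le d^2C_0\,r^*,
\]
which gives (i). If $\widetilde r>0$, then $\pi(p^*)\le dr^*<2d\widetilde r$, so $p^*$ lies in a cluster of $\mathcal S$. Every point $p$ in these clusters has $\dist_\infty(p,F)\le C_0\,\pi(p)<C\widetilde r$. This gives (ii), and Theorem~\ref{thm:projection} is proved.

\section{Patches as Data}\label{sec:dual}

We turn to Theorem~\ref{thm:dual}. Let $F_i=\gamma^{(i)}(A_i)$, for $1\le i\le n$, be the given patches. For a query point $q$, let $r^*=\min_i\dist(q,F_i)$. No fitting is needed here, because a patch that is roughly closest to $q$ can serve as the reference. A point on this patch and a scale are described by only $m+1$ numbers, and we can prepare for all their values.

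\subsection{Preprocessing}

We draw one random matrix $G$. For each pair $i,i'$, the set of all $\zeta\in\R^m$ with $\dist_\infty(\zeta,GF_i)\le\dist_\infty(\zeta,GF_{i'})$ has complexity $\Oh(1)$. We compute a cylindrical decomposition for the polynomials of all these sets. With each cell, we store an index $i$ that minimizes $\dist_\infty(\zeta,GF_i)$ throughout the cell.

Let $C=\lceil20nB'\rceil$, $\delta=\eps/(6cd^2C)$ and $g=\lceil(d+1)/\delta\rceil+1$. We do the following for each index $i_0$. For every $i$, consider the rational map
\[
\psi_i(a_0,r,a)=\bigl(\gamma^{(i)}(a)-\gamma^{(i_0)}(a_0)\bigr)/r,\qquad a_0\in A_{i_0},\quad r>0,\quad a\in A_i .
\]
By Lemma~\ref{lem:grid}(i), its image meets $(nd\Delta)^{O(1)}$ of the $(\delta,g)$-cubes. For each such cube $X$, the set
\[
R_{i,X}=\{(a_0,r):\psi_i(a_0,r,a)\in X\text{ for some }a\in A_i\}\subseteq\R^{m+1}
\]
has complexity $\Oh(1)$. We compute a cylindrical decomposition of $\R^{m+1}$ for the polynomials of all the sets $R_{i,X}$. For each cell, we build a point structure. It holds the corner of $X$, with the label $i$, for every pair $(i,X)$ such that $R_{i,X}$ contains the cell. The total space is $(nd\Delta)^{O(1)}$.

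\subsection{Processing a Query}

We locate $Gq$ in the first decomposition and obtain an index $i_0$. If $\dist_\infty(q,F_{i_0})=0$, we return $F_{i_0}$. Otherwise, we compute $a_0\in A_{i_0}$ such that the point $o=\gamma^{(i_0)}(a_0)$ has
\[
r=\|q-o\|_\infty\le2\dist_\infty(q,F_{i_0}).
\]
We locate $(a_0,r)$ in the decomposition for $i_0$, query the point structure of its cell with $u=(q-o)/r$, and return the patch whose label we get. Apart from the point query, this takes time $\Oh(\log n)$.

\medskip\noindent\textbf{Correctness.}
By Lemma~\ref{lem:project}, with probability at least $0.95$ we have $\dist_\infty(q,F_i)\le C\dist_\infty(Gq,GF_i)$ for all $i$. By the choice of $i_0$, this implies $\dist_\infty(q,F_{i_0})\le dCr^*$. Thus $r\le2dCr^*$. We also have $r^*\le\|q-o\|\le dr$.

Take a point $x^*$ on a nearest patch with $\|q-x^*\|\le r^*+r\delta$. Then $\|(x^*-o)/r\|_\infty\le d+\delta+1\le g\delta$. So $(x^*-o)/r$ lies in a cube whose corner $v^*$ is stored in the point structure that we query, and
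\[
r\|u-v^*\|\le r^*+2dr\delta .
\]
With probability at least $0.9$, the answer is a corner $v$ with $\|u-v\|\le c\|u-v^*\|$. If $i$ is its label, then some $x\in F_i$ has $\|(x-o)/r-v\|\le d\delta$. Therefore,
\[
\dist(q,F_i)\le r\|u-v\|+dr\delta\le cr^*+3cdr\delta\le(c+\eps)r^* .
\]
This proves Theorem~\ref{thm:dual}.

\section{Conclusion}

In our bounds for algebraic queries, the exponent of $n$ is determined by the dimension of the query and by the cost of a point query. The degree and the ambient dimension contribute only polynomial factors. The step that makes this possible is Theorem~\ref{thm:charts}, which recovers a rational description of points near an unknown patch without any assumption on curvature or sampling density.

The powers of $d$ and $\Delta$ in our bounds are large, and in Theorem~\ref{thm:main} they grow with $1/t$. We have also made no attempt to reduce the space exponent in Theorem~\ref{thm:dual}. Finally, our results require one side of the problem to consist of points. We do not know whether polynomial space and sublinear query time, with exponents independent of the degree, are possible when the data and the queries are both curved.

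\end{document}
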